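\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\boldsymbol{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Duality of singularities of CMC $1$ faces]{%
A short proof of the duality of singularities
for spacelike mean curvature one surfaces in de Sitter space}
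\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Honda and Sato on singular
points of spacelike constant mean curvature one (CMC $1$) surfaces in
de Sitter $3$-space. These are the duality between generalized conelike
singular points and $5/2$-cuspidal edges, the duality between
$A_{k+3}$ and cuspidal $S_k$ singularities, and the classification of
non-degenerate singular points. We deduce all three from one normal
form. It is obtained by integrating the slope of the tangent plane,
and the only expansion it requires is the $3$-jet of the holomorphic
null lift.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Maxfaces, introduced by Umehara--Yamada \cite{UY}, are spacelike maximal
surfaces with singular points in Lorentz--Minkowski $3$-space. Passing
from a maxface to its conjugate exchanges
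\begin{itemize}
\item[(I)] swallowtails and cuspidal cross caps (\cite{UY,FSUY}),
\item[(II)] generalized conelike singular points and folds (\cite{KY}),
\item[(III)] cuspidal butterflies and cuspidal $S_1^-$ singular points
(\cite{OT}).
\end{itemize}

In the de Sitter $3$-space $S^3_1$, the role of maxfaces is played by the
\emph{CMC $1$ faces} of Fujimori \cite{F}. Such a surface $f$ is built from
Weierstrass data $(g,\omega)$, and its \emph{conjugate} $f^\sharp$ is built
from $(g,-i\omega)$, where $i=\sqrt{-1}$. Two types $X$, $Y$ of singular
points are called \emph{dual} if, for all $f$ and $p$, the face $f$ has type
$X$ at $p$ exactly when $f^\sharp$ has type $Y$ at $p$, and the same holds
with $X$ and $Y$ interchanged.

Fujimori--Saji--Umehara--Yamada \cite{FSUY} showed that (I) remains true in
$S^3_1$. Honda--Sato \cite{HS} found the counterparts of (II) and (III), and
Isaka \cite{I} has announced analogues for timelike surfaces in anti-de
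Sitter space. The proof in \cite{HS}, which is the only one we know, applies
the criteria of Honda--Koiso--Saji \cite{HKS} and Saji \cite{S}. These involve
the fifth derivative of $f$ along a specially adapted null vector field, whose
evaluation takes several lemmas and the whole appendix of \cite{HS}. The
answer, however, is short: it is governed by $12-\sigma$, where $\sigma$ is an
invariant of the singular point. This suggests the question: \emph{can the
type of the singular point be read off without that computation?}

\subsection{Results}
We answer this question by giving new proofs of the three main theorems of
\cite{HS}. The terminology is explained in Section~\ref{sec:prelim} and in
Definitions~\ref{def:inv} and~\ref{def:adm}.

\begin{introtheorem}[\cite{HS}]\label{thm:A}
On CMC $1$ faces, generalized conelike singular points are dual to
$5/2$-cuspidal edges.
\end{introtheorem}

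\begin{introtheorem}[\cite{HS}]\label{thm:B}
On CMC $1$ faces,
\begin{enumerate}
\item admissible cuspidal $S_1$ singular points are dual to admissible
cuspidal butterflies, and
\item for every $k\ge2$, cuspidal $S_k$ singular points are dual to
generalized $A_{k+3}$ singular points.
\end{enumerate}
\end{introtheorem}

\begin{introtheorem}[\cite{HS}]\label{thm:C}
Every non-degenerate singular point of a CMC $1$ face is of one of these kinds:
\begin{enumerate}
\item $A_k$-type with $k=2,3,4$;
\item generalized $A_k$ with $k\ge5$;
\item generalized conelike;
\item cuspidal $S_k$ with $k\ge0$;
\item a point where condition \eqref{eq:S} holds and $\sigma=12$;
\item $5/2$-cuspidal edge.
\end{enumerate}
\end{introtheorem}

We derive them from the following normal form. Here
$\varphi=dg/(g^2\omega)$ is regarded as a function on the singular curve
through $p$, parametrized by $t=\arg(g/g(p))$.

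\begin{introtheorem}\label{thm:D}
Let $p$ be a non-degenerate singular point of a CMC $1$ face $f$, with
$\Im\varphi(p)\ne0$. Then $f$ at $p$ is $\A$-equivalent to
\begin{equation}\label{eq:fH}
  f_H(t,s)=\bigl(t,\ s^2,\ s^3H(t,s^2)\bigr)
\end{equation}
at the origin, for a real analytic function $H(t,y)$ with
$H(t,0)=\Re\varphi(t)$. If moreover $\Re\varphi(t)=O(t^2)$, then
\[
  H_y(0,0)=\frac{\sigma-12}{10},\qquad\text{where}\quad
  \sigma=-\Re\varphi''(0).
\]
\end{introtheorem}

Two observations make the proof short. First, in a projective chart of $S^3_1$
the slope of the tangent plane has a closed formula with no derivatives of the
null lift in it. The third component of \eqref{eq:fH} is found by integrating
this slope, so a $3$-jet suffices where \cite{HS} needs a fifth derivative.
Second, $-1/\varphi$ is the coefficient of the Hopf differential along the
singular curve. This replaces the inductions of \cite[Section~3]{HS} by the
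transformation rule for a quadratic differential.

No result of \cite{HS} is used, and neither are the criteria of \cite{HKS,S}.
The reduction of a frontal to the shape \eqref{eq:fH} is standard
(\cite{FSUY,S,HKS,MNO}), and Lemma~\ref{lem:mond} is a case of Mond's theory of
fold maps \cite{M}; we prove what we need of both. The new point is the
determination of $H$.

Section~\ref{sec:prelim} collects definitions and the facts we quote.
Section~\ref{sec:inv} treats the invariants, and Section~\ref{sec:normal}
proves Theorem~\ref{thm:D}. In Section~\ref{sec:dual} we recover the criteria
of \cite{HS} in terms of Weierstrass data and prove Theorems~\ref{thm:A}
and~\ref{thm:B}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:final}.

\section{CMC $1$ faces and their singular points}\label{sec:prelim}

\subsection{CMC $1$ faces}
We equip the space $\Herm(2)$ of Hermitian $2\times2$ matrices with the
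Lorentz metric
\[
  \inner{X}{Y}=-\tfrac12
  (X_{11}Y_{22}+X_{22}Y_{11}-X_{12}Y_{21}-X_{21}Y_{12}),
\]
so that $S^3_1=\{X\in\Herm(2)\,;\,\det X=-1\}$. Each $A\in\SL(2,\C)$ acts by
the isometry $X\mapsto AXA^*$. Put $e_3=\operatorname{diag}(1,-1)$.

\begin{fact}[\cite{F}]\label{fact:rep}
On a simply connected domain $D\subset\C$, let $g$ be a meromorphic function
with $|g|\not\equiv1$, and let $\omega$ be a holomorphic $1$-form for which
$(1+|g|^2)^2|\omega|^2$ is a Riemannian metric. If $F:D\to\SL(2,\C)$ solves
\[
  F^{-1}dF=\begin{pmatrix}g\\1\end{pmatrix}\begin{pmatrix}1&-g\end{pmatrix}\omega,
\]
then $f=Fe_3F^*$ is a CMC $1$ face. Locally, all CMC $1$ faces have this form.
The face determines its Weierstrass data $(g,\omega)$ up to the substitutions
\[
  (g,\omega)\longmapsto
  \Bigl(\frac{ag+b}{\bar bg+\bar a},\ (\bar bg+\bar a)^2\omega\Bigr)
  \qquad(|a|^2-|b|^2=1).
\]
\end{fact}

The map $F$ is the \emph{holomorphic null lift} of $f$. The \emph{Hopf
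differential} $Q=\omega\,dg$ is unchanged by these substitutions.

\subsection{Types of singular points}
Two map germs are \emph{$\A$-equivalent} if they differ by $C^\infty$ changes
of coordinates in the source and the target. A singular point is given one of
the following names if the germ is $\A$-equivalent to the corresponding model
at the origin:
\begin{align*}
 \text{$5/2$-cuspidal edge:}&\quad (t,\ s^2,\ s^5),\\
 \text{cuspidal $S_k^\pm$ $(k\ge0)$:}&\quad (t,\ s^2,\ s^3(t^{k+1}\pm s^2)),\\
 \text{$A_k$-type $(k\ge2)$:}&\quad (t,\ -(k+1)s^k-2ts,\ ks^{k+1}+ts^2).
\end{align*}
We say cuspidal $S_k$ when the sign is not specified. The types cuspidal
$S_0$, $A_2$, $A_3$ and $A_4$ are the cuspidal cross cap, cuspidal edge,
swallowtail and cuspidal butterfly, respectively.

A map $f$ from $D$ to a $3$-manifold is a \emph{frontal} if there is a smooth
plane field $\Pi$ along $f$ containing the image of $df$. It is a \emph{front}
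if $(f,\Pi)$ is an immersion. A singular point is \emph{non-degenerate} if the
Jacobian of $df:TD\to\Pi$ has non-zero differential there. All our maps have
dense regular sets, so $\Pi$ is unique and these notions are $\A$-invariant.

\begin{fact}[\cite{FSUY}]\label{fact:sing}
A CMC $1$ face is a frontal with singular set $\{|g|=1\}$. A singular point
$p$ is non-degenerate if and only if $dg(p)\ne0$.
\end{fact}

Near a non-degenerate singular point $p$, the singular set is a regular curve
$\gamma(t)$ with $\gamma(0)=p$. Along it, $\ker df$ is spanned by a nowhere
vanishing \emph{null vector field} $\eta(t)$. Put
$\delta(t)=\det(\gamma'(t),\eta(t))$.

\begin{definition}[cf.\ \cite{HS}]\label{def:gen}
Suppose that $f$ is a front near the non-degenerate singular point $p$. We
call $p$ a \emph{generalized $A_k$ singular point} $(k\ge2)$ if $\delta$
vanishes at $0$ to order exactly $k-2$, and a \emph{generalized conelike
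singular point} if $\delta$ vanishes identically near $0$.
\end{definition}

\begin{fact}[\cite{KRSUY,SUY,IS}]\label{fact:Ak}
For $k=2,3,4$, a singular point is a generalized $A_k$ singular point if and
only if it is of $A_k$-type.
\end{fact}

This fact is needed only to identify the points in Theorem~\ref{thm:B}\,(1)
and Theorem~\ref{thm:C}\,(1). We also use Whitney's lemma \cite{W}: a
$C^\infty$ germ that is even in a variable $s$ is a $C^\infty$ function of
$s^2$ and the remaining variables.

\section{Invariants via the Hopf differential}\label{sec:inv}

Let $p$ be a non-degenerate singular point of a CMC $1$ face $f$. Both $dg$
and $\omega$ are non-zero at $p$, so $\varphi=dg/(g^2\omega)$ is holomorphic
and non-zero near $p$. Parametrize the singular curve by
$g(\gamma(t))=g(p)e^{it}$, and write $\varphi(t)$ for $\varphi(\gamma(t))$.
In terms of the operator $V=g\,d/dg$ used in \cite{HS},
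\begin{equation}\label{eq:V}
  \varphi^{(j)}(0)=i^jV^j\varphi(p)\qquad(j\ge0).
\end{equation}

\begin{definition}\label{def:inv}
Let $m,n\in\{0,1,\dots,\infty\}$ be the orders of vanishing at $t=0$ of
$\Re\varphi(t)$ and $\Im\varphi(t)$, respectively. Under the conditions
\begin{gather}
  m\ge2,\quad\text{that is,}\quad \Re\varphi(p)=\Im V\varphi(p)=0,
  \tag{$\mathbb S$}\label{eq:S}\\
  n\ge2,\quad\text{that is,}\quad \Im\varphi(p)=\Re V\varphi(p)=0,
  \tag{$\mathbb A$}\label{eq:A}
\end{gather}
we define, respectively, the \emph{$\sigma$-invariant} and the
\emph{$\alpha$-invariant} of \cite{HS} by
\[
  \sigma=-\Re\varphi''(0)=\Re V^2\varphi(p),\qquad
  \alpha=-\Im\varphi''(0)=\Im V^2\varphi(p).
\]
\end{definition}

Since $\varphi(p)\ne0$, at least one of $m,n$ is zero. By analyticity, infinite
order means that the function vanishes identically.

\begin{lemma}\label{lem:hopf}
Let $u$ be any regular analytic parameter on the singular curve with $u(p)=0$,
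and write $\gamma^*Q=-du^2/\psi(u)$. Then
\begin{equation}\label{eq:psi}
  \psi=(du/dt)^2\varphi.
\end{equation}
Hence $\Re\psi$ and $\Im\psi$ have orders $m$ and $n$, and
\[
  \Re\psi=-\tfrac12\sigma u^2+O(u^3)\quad\text{if $m\ge2$},\qquad
  \Im\psi=-\tfrac12\alpha u^2+O(u^3)\quad\text{if $n\ge2$}.
\]
In particular, $m,n,\sigma,\alpha$ do not depend on the choice of Weierstrass
data.
\end{lemma}

\begin{proof}
We have $Q=(dg/g)^2/\varphi$, so $\gamma^*Q=-dt^2/\varphi$. This gives
\eqref{eq:psi}. The next assertions follow because $(du/dt)^2$ is real and
positive and $(du/dt)^2t^2=u^2+O(u^3)$. Other Weierstrass data have the same
$Q$, so their function $\varphi$ is the function $\psi$ for their own angle
parameter.
\end{proof}

\section{A normal form via the slope of the tangent plane}\label{sec:normal}

\subsection{The slope of the tangent plane}
Fix a non-degenerate singular point $p$ and put $g_0=g(p)$. Define a complex
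coordinate $z=u+iv$ centered at $p$ by
\[
  g=g_0\,\frac{2+iz}{2-iz}.
\]
The singular curve is $v=0$, and $du/dt=1$ at $p$. Write $Q=q(z)\,dz^2$. With
$\psi$ as in Lemma~\ref{lem:hopf}, we have $q(u)=-1/\psi(u)$ and
$\psi(0)=\varphi(p)$.

\begin{lemma}\label{lem:cayley}
Up to an isometry, $f=FJF^*$, where
\begin{equation}\label{eq:ode}
  J=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad
  F^{-1}dF=\begin{pmatrix}z\\1\end{pmatrix}\begin{pmatrix}1&-z\end{pmatrix}q\,dz,
  \qquad F(0)=I.
\end{equation}
\end{lemma}

\begin{proof}
The Cayley matrix
\[
  T=\frac1{\sqrt{4ig_0}}\begin{pmatrix}ig_0&2g_0\\-i&2\end{pmatrix}\in\SL(2,\C)
\]
satisfies $TJT^*=e_3$, and its M\"obius action sends $z$ to $g$. Thus, with
$\ell=T_{21}z+T_{22}$,
\[
  T^{-1}\begin{pmatrix}g\\1\end{pmatrix}=\frac1\ell\begin{pmatrix}z\\1\end{pmatrix},
  \qquad
  \begin{pmatrix}1&-g\end{pmatrix}T=\frac1\ell\begin{pmatrix}1&-z\end{pmatrix},
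  \qquad \frac{\omega}{\ell^2}=\omega\,\frac{dg}{dz}=q\,dz .
\]
Now replace the lift $F$ of Fact~\ref{fact:rep} by $(F(p)T)^{-1}FT$.
\end{proof}

From now on, $F$ is as in \eqref{eq:ode}. Central projection onto the tangent
space at $J$ gives a chart $(x_1,x_2,x_3)$ of $S^3_1$, in which we write
\begin{equation}\label{eq:chart}
  f=\rho\left(J+\begin{pmatrix}2x_3&x_2\\x_2&2x_1\end{pmatrix}\right),
  \qquad\rho>0 .
\end{equation}
We also set
\begin{equation}\label{eq:N}
  M=\begin{pmatrix}|z|^2&u\\u&1\end{pmatrix},\qquad N=FMF^*,\qquad
  P=\frac{\Re N_{12}}{N_{22}},\qquad R=\frac{N_{11}}{N_{22}} .
\end{equation}
The next lemma shows that $P$ is the slope of the tangent plane in the
$x_2$-direction. Its last two assertions are known from \cite{FSUY}.

\begin{lemma}\label{lem:slope}
Near $z=0$, the following hold.
\begin{enumerate}
\item $dx_3=P\,dx_2-R\,dx_1$.
\item $P_v=0$ on the singular curve, and $dP=du$, $dR=0$ at $z=0$.
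\item $\eta=\Re\psi\,\partial_u+\Im\psi\,\partial_v$ is a null vector field,
so that $\delta=\Im\psi$.
\item $f$ is a front near $p$ if and only if $m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(1,\,-z)J=-i(z,\,1)$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:df}
  df=2F\,\Im\bigl(Z\,q\,dz\bigr)F^*,\qquad
  Z=\begin{pmatrix}z^2&z\\z&1\end{pmatrix},
\end{equation}
where $\Im$ is taken entrywise. We have $\inner MJ=0$ and, extending the metric
bilinearly, $-2\inner MZ=|z|^2+z^2-2uz=0$. Hence $N$ is orthogonal to $f$ and
$df$, and therefore to $d(f/\rho)$. By \eqref{eq:chart}, this is (1).

On $v=0$ we have $(1,\,-z)M=0$, so $dF\,M=0$ and $dN=F\,dM\,F^*$. Since also
$M_v=0$ there, (2) follows. On $v=0$, \eqref{eq:df} reads
$df=2\Im(q\,dz)\,N$, and $q\,dz(\eta)=q\psi=-1$ is real. This proves (3).
Finally, by (1), $f$ is a front near $p$ exactly when $(\eta P,\eta R)\ne(0,0)$
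at $p$. By (2), this pair equals $(\Re\psi(0),0)$.
\end{proof}

\subsection{The $3$-jet}
Write $q=q_0+q_1z+q_2z^2+\cdots$, and let $\equiv$ denote equality up to
$O(|z|^4)$. Equation \eqref{eq:ode} says that $F_{j1}'=q(zF_{j1}+F_{j2})$ and
$F_{j2}'=-zF_{j1}'$ for $j=1,2$. Hence
\[
 F\equiv\begin{pmatrix}
  1+\frac12q_0z^2+\frac13q_1z^3 & -\frac13q_0z^3\\[3pt]
  q_0z+\frac12q_1z^2+\bigl(\frac13q_2+\frac16q_0^2\bigr)z^3 &
  1-\frac12q_0z^2-\frac13q_1z^3
 \end{pmatrix}.
\]
By \eqref{eq:chart} and \eqref{eq:N},
\begin{gather*}
  \rho x_1=\Im(F_{21}\bar F_{22}),\qquad
  \rho(1+ix_2)=F_{11}\bar F_{22}-F_{12}\bar F_{21},\\
  N_{12}=|z|^2F_{11}\bar F_{21}+u(F_{11}\bar F_{22}+F_{12}\bar F_{21})
         +F_{12}\bar F_{22}.
\end{gather*}
Substituting, we find $\rho\equiv1$, $N_{22}=1+O(|z|^2)$, and
\begin{equation}\label{eq:jet}
\begin{aligned}
  x_1&\equiv\Im\bigl(q_0z+\tfrac12q_1z^2+(\tfrac13q_2+\tfrac16q_0^2)z^3\bigr)
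        +\tfrac12|q_0|^2|z|^2v,\\
  x_2&\equiv\Im\bigl(q_0z^2+\tfrac23q_1z^3\bigr),\\
  \Re N_{12}&\equiv u+\Re\bigl(q_0z|z|^2-\tfrac13q_0z^3\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:twelve}
Suppose that $m\ge2$, and put $c=1/\Im\varphi(p)$. Along the curve $x_1=0$, we
have, for some constant $\varepsilon$,
\[
  x_2=-cv^2+O(v^4),\qquad
  P=\varepsilon v^2+\frac c6(\sigma-12)v^3+O(v^4).
\]
\end{lemma}

\begin{proof}
On the real axis, Lemma~\ref{lem:hopf} gives
$\Re q=-|q|^2\Re\psi=\frac12c^2\sigma u^2+O(u^3)$. Thus
\[
  q_0=ic,\qquad \Re q_1=0,\qquad \Re q_2=\tfrac12c^2\sigma .
\]
As $x_1=cu+O(|z|^2)$, the curve $x_1=0$ is a graph $u=O(v^2)$. On it,
$\Re z^2\equiv-v^2$, $z^3\equiv-iv^3$ and $z|z|^2\equiv iv^3$, so
\eqref{eq:jet} becomes
\[
  0\equiv cu-\frac{\Im q_1}2\,v^2-\frac{c^2}6(\sigma-4)v^3,\qquad
  x_2\equiv-cv^2,\qquad
  P\equiv u-\frac{4c}3\,v^3 .
\]
Solve the first relation for $u$ and insert the result into the last.
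\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $c=1/\Im\varphi(p)$. At the origin $\partial x_1/\partial u=\Im q_0\ne0$,
so $(x_1,v)$ is a coordinate system. Along the singular curve $\eta x_1=0$, so
the coordinate field $\partial/\partial v$ of this system equals
$\eta/\Im\psi$ there. Hence $x_2=\beta(x_1)+O(v^2)$ for a function $\beta$ with
$\beta(0)=0$. On the curve $x_1=0$ we have $z=c\,\psi(0)v+O(v^2)$, so
$x_2=-cv^2+O(v^3)$ by \eqref{eq:jet}. Taking a square root, we obtain an
analytic function $s=v(1+O(|z|))$ such that
\[
  x_2=\beta(x_1)-cs^2 .
\]

Use $(x_1,s)$ as coordinates, and let $a_1(x_1)s+a_3(x_1)s^3+\cdots$ be the
part of $P$ that is odd in $s$. By Lemma~\ref{lem:slope}\,(1),
$\partial x_3/\partial s=-2csP$. Integration gives
\[
  x_3=E(x_1,s^2)-2cs^3\Bigl(\frac{a_1}3+\frac{a_3}5s^2+\cdots\Bigr)
\]
with $E$ analytic. By Lemma~\ref{lem:slope}\,(2), (3) and \eqref{eq:psi}, along
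the singular curve
\[
  a_1=\frac{\partial v}{\partial s}\,\frac{\eta P}{\Im\psi}
     =\frac{\partial v}{\partial s}\,\frac{P_u\Re\psi}{\Im\psi}
     =c\,\mu\Re\varphi ,
\]
where $\mu=\mu(x_1)$ is analytic and $\mu(0)=1$. If $m\ge2$,
Lemma~\ref{lem:twelve} shows that $s=v+O(v^3)$ on $x_1=0$, and hence that
$a_3(0)=c(\sigma-12)/6$.

Both $x_1$ and $t$ are regular parameters on the singular curve, so
$t=t(x_1)$. Take $(t(x_1),s)$ as coordinates in the source and
\[
  t(x_1),\qquad y=\frac{\beta(x_1)-x_2}{c},\qquad
  \frac{3\,\bigl(E(x_1,y)-x_3\bigr)}{2c^2\mu(x_1)}
\]
as coordinates in the target. Then $f$ becomes $f_H$ with
\[
  H(t,y)=\Re\varphi(t)+\frac{3a_3}{5c\mu}\,y+O(y^2),
\]
as required.
\end{proof}

\section{Dualities between singular points}\label{sec:dual}

\subsection{Criteria}
For the necessity of our criteria we must tell the germs \eqref{eq:fH} apart.
We do this with the double point curve $H(t,s^2)=0$, following Mond \cite{M}.

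\begin{lemma}\label{lem:mond}
The order of $H(t,0)$ at $t=0$ depends only on the $\A$-equivalence class of
$f_H$. If this order is at least $2$, the same is true of the condition
$H_y(0,0)\ne0$. For odd $k$, the cuspidal $S_k^+$ and $S_k^-$ singularities are
not $\A$-equivalent.
\end{lemma}

\begin{proof}
Let $\E$ be the ring of $C^\infty$ germs at the origin of the $ts$-plane, let
$\E^+$ be the subring of germs even in $s$, and put $h(t,s)=H(t,s^2)$. By
Whitney's lemma, $\E=\E^+\oplus s\E^+$, and the germs pulled back by $f_H$ form
the subring $\mathcal R=\E^+\oplus s^3h\E^+$. This subring contains the ideal
$s^2h\E$. If $a,b\in\E^+$ and both $a+sb$ and $s(a+sb)$ lie in $\mathcal R$,
then $a,b\in s^2h\E^+$. So $s^2h\E$ is the largest ideal of $\E$ contained in
$\mathcal R$.

Suppose that $f_H$ is $\A$-equivalent to $f_{\tilde H}$, with source
diffeomorphism $\phi$, and put $\tilde h=\tilde H(t,s^2)$. Then $\phi$ matches
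the two subrings, and hence the two ideals. It also preserves the singular set
$\{s=0\}$, so $s\circ\phi$ is a unit times $s$. It follows that
$\tilde h\circ\phi$ is a unit times $h$. Therefore the order of $h|_{s=0}$ is
an invariant. If it is at least $2$, then $h$ and $dh$ vanish at the origin,
and the rank of the Hessian $\operatorname{diag}(H_{tt},2H_y)$ of $h$ there is
also an invariant. Since the order decides whether $H_{tt}(0,0)=0$, this proves
the second assertion. Finally, for odd $k$, the zero of $t^{k+1}+s^2$ is
isolated, while that of $t^{k+1}-s^2$ is not.
\end{proof}

By \eqref{eq:V}, the following theorem consists of the criteria in
\cite[Sections 4 and 5]{HS}, together with the criterion of \cite{FSUY} for
cuspidal cross caps.

\begin{theorem}\label{thm:crit}
A singular point $p$ of a CMC $1$ face has one of the types below if and only
if it is non-degenerate and satisfies the corresponding condition:
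\begin{enumerate}
\item generalized $A_k$ $(k\ge2)$: \ $(m,n)=(0,k-2)$;
\item generalized conelike: \ $(m,n)=(0,\infty)$;
\item cuspidal $S_k$ $(k\ge0)$: \ $(m,n)=(k+1,0)$, and in addition
$\sigma\ne12$ if $k=1$;
\item $5/2$-cuspidal edge: \ $(m,n)=(\infty,0)$.
\end{enumerate}
In {\rm(3)} with $k$ odd, the point is cuspidal $S_k^\pm$ if and only if
$\pm(\sigma-12)\Re\varphi^{(k+1)}(0)>0$.
\end{theorem}

\begin{proof}
Assertions (1) and (2) follow from Definition~\ref{def:gen} and
Lemma~\ref{lem:slope}\,(3), (4).

Each germ \eqref{eq:fH} has a non-degenerate singular point with
$\delta(0)\ne0$, and the models in (3) and (4) are such germs. So in proving
(3) and (4) we may assume that $p$ is non-degenerate and $n=0$. By
Theorem~\ref{thm:D}, we may then replace $f$ by $f_H$, where $H(t,0)$ has order
$m$. The models have $H=t^{k+1}\pm y$ and $H=y$, so the conditions are
necessary by Lemma~\ref{lem:mond}.

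Conversely, if $m=1$, taking $H$ as the first coordinate in both source and
target turns $f_H$ into $(t,s^2,ts^3)$. The same applies to the cuspidal $S_0$
model. Now let $m\ge2$, with $\sigma\ne12$ if $m=2$. Since $\sigma=0$ for
$m\ge3$, we have $H_y(0,0)=(\sigma-12)/10\ne0$ in all these cases. The implicit
function theorem gives
\[
  H(t,y)=U(t,y)\bigl(y+r(t)\bigr),\qquad
  U(0,0)=\frac{\sigma-12}{10},\qquad r(t)=\frac{\Re\varphi(t)}{U(t,0)} .
\]
Dividing the third target coordinate by $U$, we obtain
$(t,s^2,s^3(s^2+r(t)))$. If $m=\infty$, then $r=0$ and this is the
$5/2$-cuspidal edge. If $m=k+1$, a change of the parameter $t$ makes
$r=\pm t^{k+1}$, with the sign of $(\sigma-12)\Re\varphi^{(k+1)}(0)$. The germ
is then cuspidal $S_k^\pm$. For odd $k$ the sign is unique by
Lemma~\ref{lem:mond}.
\end{proof}

\subsection{Conjugation}
The faces $f$ and $f^\sharp$ share the function $g$. Hence they have the same
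non-degenerate singular points and the same parameter $t$. Moreover
$\varphi^\sharp=i\varphi$, so
\begin{equation}\label{eq:conj}
  (m^\sharp,n^\sharp)=(n,m),\qquad
  \alpha^\sharp=\sigma\ \ \text{if $m\ge2$},\qquad
  \sigma^\sharp=-\alpha\ \ \text{if $n\ge2$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conjugation interchanges $(m,n)=(0,\infty)$ and $(m,n)=(\infty,0)$. Apply
Theorem~\ref{thm:crit}\,(2), (4).
\end{proof}

By Theorem~\ref{thm:crit} and Fact~\ref{fact:Ak}, $\sigma$ is defined at
cuspidal $S_1$ singular points and $\alpha$ is defined at cuspidal butterflies.

\begin{definition}[\cite{HS}]\label{def:adm}
We call a cuspidal $S_1$ singular point \emph{admissible} when $\sigma\ne-12$,
and a cuspidal butterfly \emph{admissible} when $|\alpha|\ne12$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:crit} and Fact~\ref{fact:Ak}, the two types in (1) are
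characterized by
\[
  (m,n)=(2,0),\ \ |\sigma|\ne12\qquad\text{and}\qquad
  (m,n)=(0,2),\ \ |\alpha|\ne12 .
\]
The two types in (2) are characterized by $(m,n)=(k+1,0)$ and $(m,n)=(0,k+1)$.
In each case \eqref{eq:conj} interchanges the two conditions.
\end{proof}

\section{Classification of non-degenerate singular points}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
At a non-degenerate singular point, $m=0$ or $n=0$. If $m=0$, then
Theorem~\ref{thm:crit}\,(1), (2) and Fact~\ref{fact:Ak} give cases (1)--(3). If
$m\ge1$, then $n=0$, and Theorem~\ref{thm:crit}\,(3), (4) give case (4) or (6),
unless $m=2$ and $\sigma=12$. That remaining possibility is case (5).
\end{proof}

The non-existence results of \cite{HS} follow as well.

\begin{corollary}
No germ of a CMC $1$ face is $\A$-equivalent to the fold $(t,s^2,0)$, or to
$(t,s^2,s^{2k+1})$ with $k\ge3$.
\end{corollary}

\begin{proof}
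These are germs $f_H$ with $H(t,0)$ identically zero and $H_y(0,0)=0$. A CMC
$1$ face equivalent to one of them would have a non-degenerate singular point
with $n=0$. Theorem~\ref{thm:D} and Lemma~\ref{lem:mond} would then give both
$m=\infty$ and $\sigma=12$. But $m=\infty$ forces $\sigma=0$.
\end{proof}

\end{document}
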